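# Exact phase diagram of random fiber bundles with mixed Weibull thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when mixing Weibull fibers changes the critical behaviour of a bundle under global load sharing. For two classes of fibers with arbitrary indices, reference strengths and mixing parameter, the burst exponent takes exactly three values, 5/2, 9/4 and 13/6, and one explicit convex function decides which occurs. For any number of classes we give a necessary and sufficient condition for the exponent to be 5/2 at all weights. With a common reference strength the condition is $\rho_{\min}\ge1$ or $\rho_{\max}<\rho^*(\rho_{\min})$, where $\rho^*$ is an exactly characterized curve. Every exponent $2+1/(2m)$, $m=1,2,\dots$, is realized by a mixture of $\lfloor m/2\rfloor+1$ classes. The critical stress of a two-class bundle is convex in the mixing parameter, and we find when it is linear and when it has a kink. All results are derived analytically.

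## I. Introduction

A disordered solid under increasing load fails in bursts, which grow as collapse approaches. The fiber bundle model is the standard setting in which their statistics can be calculated [1,2]. It consists of $N$ parallel fibers with random thresholds. Under global load sharing (GLS), all intact fibers carry the same stress.

The critical stress $\sigma_c$ of a large bundle is the maximum of its load curve [1]. Hemmer and Hansen [3] showed that a quadratic maximum gives a burst size distribution $D(\Delta)\propto\Delta^{-\xi}$ with $\xi=5/2$. The mean burst size then diverges at $\sigma_c$ with exponent $\gamma=1/2$.

Divakaran and Dutta [4] asked whether these exponents survive when two Weibull populations are mixed. For indices 2 and 3 and a common reference strength, they found that both exponents are unchanged and that $\sigma_c$ is nearly linear in the mixing parameter. They attributed the universality to the load sharing rule and to the continuity of the threshold distribution.

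Several other departures from the standard bundle have been studied. Kloster, Hansen and Hemmer [5] noted that several quadratic maxima leave $\xi=5/2$ intact, and found exponentially truncated laws for heavy-tailed thresholds. Mixtures of uniform distributions separated by gaps were treated in Refs. [6,7]. The closest result is that of Hidalgo, Kovács, Pagonabarraga and Kun [8]. They obtained $\xi=9/4$ from a horizontal inflection of the load curve, produced by a critical fraction of unbreakable fibers, and expected it to persist for a large finite gap. None of these works determines which exponents a Weibull mixture can have, or for which parameters.

In this paper we solve that problem completely for two classes, and give the exact range of universality for any number of classes. The conclusion of Ref. [4] holds, with a common reference strength, whenever all indices are at least one. It fails for indices $1/2$ and $3/2$, although the density is analytic and the two populations overlap everywhere. The exponent 9/4 turns out to be the second member of an infinite sequence, all of which occurs in finite Weibull mixtures.

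Section II defines the model and relates the exponents to the load curve. Section III contains the results and their proofs, and Section IV concludes.

## II. The Model

The thresholds are independent, with survival probability

$$S(\sigma)=\sum_{i=1}^k x_i\,e^{-(\sigma/s_i)^{\rho_i}},\qquad x_i\ge0,\quad \sum_i x_i=1. \tag{1}$$

Class $i$ has index $\rho_i>0$ and reference strength $s_i>0$. The model of Ref. [4] has $k=2$, $s_1=s_2=1$ and $x_1=x$.

We use the variable $u=\ln\sigma$, and a prime denotes $d/du$. The load curve is $F=\sigma S=\sum_i x_iF_i$, where

$$F_i=e^{u-A_i/\rho_i},\qquad A_i=e^{\rho_i(u-u_i)},\qquad u_i=\ln s_i-\frac{\ln\rho_i}{\rho_i}. \tag{2}$$

For $u\ne u_i$, differentiation gives

$$F_i'=(1-A_i)F_i,\qquad F_i''=(1-q_i)F_i',\qquad q_i=A_i+\frac{\rho_iA_i}{1-A_i}. \tag{3}$$

Thus $F_i$ rises for $u<u_i$ and falls for $u>u_i$. At its peak $F_i''=-\rho_iF_i<0$.

All stationary points of $F$ lie in $[\min u_i,\max u_i]$, and by analyticity there are finitely many. The *order* of a stationary point is its multiplicity as a zero of $F'$. Put $\alpha=-S'/S=1-F'/F$, and define

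$$R=\{u:\ F'(u)>0,\ F(v)<F(u)\text{ for all }v<u\}.$$

This is the part of the curve visited under increasing load. A stationary point is *accessible* if it lies in the closure of $R$. The first global maximum is always accessible.

Let $U_1<\dots<U_N$ be the ordered logarithms of the thresholds. Breaking the $j$th fiber requires the applied stress $f_j=(N-j+1)e^{U_j}/N$. Under quasistatic loading a burst starts at each record of the sequence $f_j$, and its size is the distance to the next record. Let $D_N(\Delta)$ count the bursts of size $\Delta$.

**Burst law.** *For each fixed $\Delta$, $D_N(\Delta)/N$ converges in mean square to*

$$d(\Delta)=\frac{\Delta^{\Delta-1}e^{-\Delta}}{\Delta!}\int_R(1-\alpha)\left(\alpha e^{1-\alpha}\right)^{\Delta}S\,du. \tag{4}$$

This is the formula of Refs. [3,5], with the integral restricted to $R$. We include a proof because our load curves may have several peaks and degenerate points.

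Let $I_j$ indicate that a burst of size $\Delta$ starts at $j$. Take $j=\lceil tN\rceil$ with $0<t<1$, and define $u(t)$ by $S=1-t$. By the Glivenko–Cantelli theorem, $f_{\lceil tN\rceil}\to F(u(t))$, uniformly for $t$ bounded away from 1. Hence $I_j\to0$ in probability if $F$ exceeds $F(u(t))$ at some earlier point. Apart from finitely many $t$, the only other case is $u=u(t)\in R$, where $\alpha(u)<1$.

Rényi's representation [9] states that $\ln S(U_{l-1})-\ln S(U_l)=E_l/(N-l+1)$, with independent unit exponential variables $E_l$. The mean value theorem then gives

$$\ln\frac{f_l}{f_{l-1}}=\frac{E_l}{(N-l+1)\,\alpha(\tilde u_l)}-\ln\Big(1+\frac1{N-l+1}\Big),\qquad \tilde u_l\in[U_{l-1},U_l].$$

We compare $f_j$ with $f_i$ in three ranges of $i$.

1. Choose a small $\delta>0$. With probability tending to one, all increments with $j-\delta N\le l\le j$, multiplied by $N-j$, exceed $c_1E_l-c_2$ for constants $c_1>c_2>0$. By the strong law of large numbers, the probability that $f_i\ge f_j$ for some $j-\delta N\le i<j-K$ is at most $\epsilon_K+o(1)$, where $\epsilon_K\to0$ as $K\to\infty$.
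2. For $i<j-\delta N$, uniform convergence and $u\in R$ give $f_i<f_j$ with probability tending to one.
3. For $j-K\le i\le j+\Delta$, the rescaled increments differ from $E_l/\alpha(u)-1$ by terms that vanish in probability.

For a random walk with steps $E_l/\alpha-1$ and $0<\alpha<1$, the ballot theorem gives two probabilities [5,10]. All partial sums are positive with probability $1-\alpha$. The first positive partial sum occurs at step $\Delta$ with probability

$$B_\Delta(\alpha)=e^{-\alpha\Delta}(\alpha\Delta)^{\Delta-1}/\Delta!.$$

Apply the first to the steps before $j$ and the second to the independent steps after $j$. Letting $N\to\infty$ and then $K\to\infty$, we obtain $\langle I_j\rangle\to(1-\alpha)B_\Delta(\alpha)$.

Different values of $t$ involve disjoint blocks of the $E_l$, so $\langle I_jI_{j'}\rangle$ factorizes in the limit. Bounded convergence and $dt=\alpha S\,du$ show that the first two moments of $D_N/N$ tend to $d$ and $d^2$. This proves Eq. (4).

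**Exponents.** *If $m$ is the largest order of an accessible stationary point, then*

$$d(\Delta)\sim C\Delta^{-\xi},\qquad \xi=2+\frac1{2m}. \tag{5}$$

This is the Laplace evaluation used for $m=1$ in Ref. [3] and for $m=2$ in Ref. [8]. The prefactor in Eq. (4) is asymptotic to $(2\pi)^{-1/2}\Delta^{-3/2}$. Away from the accessible stationary points, $\alpha$ is bounded below one on $R$, and the contribution is exponentially small.

Near an accessible point $v$ of order $m$ we have $1-\alpha\sim c_v|u-v|^m$ on $R$, with $c_v=|F^{(m+1)}(v)|/(m!F(v))$. Also $\ln(\alpha e^{1-\alpha})\sim-(1-\alpha)^2/2$. Integration gives Eq. (5) with

$$C=\frac{2^{(m+1)/(2m)}}{2m\sqrt{2\pi}}\,\Gamma\Big(\frac{m+1}{2m}\Big)\sum_v n_vS(v)\,c_v^{-1/m}.$$

The sum runs over accessible points of order $m$, and $n_v\in\{1,2\}$ counts the sides on which $R$ adjoins $v$.

The mean of $B_\Delta$ is $1/(1-\alpha)=F/F'$. As the applied stress $f$ increases to $F(v)$ along $R$, the mean burst size therefore diverges as $(F(v)-f)^{-\gamma}$, with $\gamma=m/(m+1)$.

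It remains to find which orders a Weibull mixture can produce.

## III. Results

**Two classes.** If $u_1=u_2$, then $F$ has a single stationary point, of order one, for every $x$. Otherwise label the classes so that $u_1>u_2$, and let $x=x_1\in(0,1)$. Write $a=\rho_1$, $b=\rho_2$, $A=A_1$ and $B=A_2$. On $J=(u_2,u_1)$ we have $A<1<B$. Define

$$H(u)=\frac{b}{B-1}+\frac AB\Big(1+\frac a{1-A}\Big),\qquad \kappa=\min_J H. \tag{6}$$

The number $\kappa$ does not depend on $x$.

*The following list is complete. The values $x_*$ and $x_-<x_+$ are given by Eq. (8) below.*

| | Mixing parameter | Load curve | $\xi$ |
|---|---|---|---|
| $\kappa>1$ | all $x$ | one quadratic maximum | $5/2$ |
| $\kappa=1$ | $x\ne x_*$ | one quadratic maximum | $5/2$ |
| $\kappa=1$ | $x=x_*$ | one quartic maximum | $13/6$ |
| $\kappa<1$ | $x=x_+$ | horizontal inflection, then a quadratic maximum | $9/4$ |
| $\kappa<1$ | $x\ne x_+$ | two quadratic maxima if $x_-<x<x_+$, otherwise one | $5/2$ |

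*At $x_*$ the mean burst size diverges at collapse with $\gamma=3/4$. At $x_+$ it diverges with $\gamma=2/3$ at a stress below $\sigma_c$, and again with $\gamma=1/2$ at $\sigma_c$.*

To prove this, note that all stationary points lie in $J$. Put

$$r=\frac{x}{1-x},\qquad T=-\frac{F_2'}{F_1'}=\frac{B-1}{1-A}\,e^{A/a-B/b}.$$

Then $F'=(1-x)F_1'\,(r-T)$ with $F_1'>0$ on $J$. The function $T$ tends to $0$ at $u_2$ and to $\infty$ at $u_1$. By Eq. (3),

$$(\ln T)'=q_1-q_2=B\,(H-1). \tag{7}$$

The key step is to expand $H$ in geometric series:

$$H=b\sum_{n\ge1}B^{-n}+\frac AB\Big(1+a\sum_{n\ge0}A^n\Big).$$

Every term is a positive multiple of an exponential of $u$. Hence $H''>0$ on $J$. Moreover $H$ diverges at both ends of $J$. There are therefore only three cases.

If $\kappa>1$, then $T'>0$, and $r-T$ has one simple zero for every $r$.

If $\kappa=1$, then $H-1$ has a double zero at one point $v_*$ and is positive elsewhere. So $T$ is strictly increasing, and $r-T$ has a single zero. This zero is triple when $r=T(v_*)$ and simple otherwise.

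If $\kappa<1$, then $H-1$ has two simple zeros $v_+<v_-$. They are a nondegenerate local maximum and minimum of $T$, respectively. Define

$$\frac{x_*}{1-x_*}=T(v_*),\qquad \frac{x_\pm}{1-x_\pm}=T(v_\pm). \tag{8}$$

Then $r-T$ has three simple zeros for $x_-<x<x_+$, and one simple zero for $x$ outside $[x_-,x_+]$. At $x_-$ there is a double zero at $v_-$. It lies on the falling side of the only maximum, so it is not accessible. At $x_+$ there is a double zero at $v_+$. It lies on the rising side of the only maximum, so it is accessible. Equation (5) now gives the table.

**Any number of classes.** Let $\kappa_{ij}$ be the number (6) for classes $i$ and $j$.

*A given set of classes has $\xi=5/2$ for every choice of weights if and only if $\kappa_{ij}>1$ for every pair with $u_i\ne u_j$. In that case $F$ always has a single stationary point, and $\gamma=1/2$.*

Necessity follows from the table, by putting all the weight on an offending pair. For sufficiency we reduce to pairs, in the spirit of Kemperman's treatment of unimodal mixtures [11].

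Let $u$ be a stationary point of $F$. By Eq. (7), $q_i(u)>q_j(u)$ for every class $i$ that is rising at $u$ and every class $j$ that is falling there. Choose a number $q$ strictly between these two groups of values. Since $F'(u)=0$,

$$F''=F''-(1-q)F'=\sum_{u_i\ne u}x_i\,(q-q_i)F_i'-\sum_{u_i=u}x_i\rho_iF_i<0.$$

Every stationary point is thus a nondegenerate maximum, so there is exactly one.

**Common reference strength.** Now set all $s_i=1$, as in Ref. [4].

*There is a continuous, strictly increasing function $\rho^*(a)>a$ on $0<a<1$ such that $\xi=5/2$ for all weights if and only if*

$$\rho_{\min}\ge1\qquad\text{or}\qquad\rho_{\max}<\rho^*(\rho_{\min}). \tag{9}$$

*For two classes with indices $a<1$ and $b>a$, the cases $\kappa>1$, $\kappa=1$ and $\kappa<1$ correspond to $b<\rho^*(a)$, $b=\rho^*(a)$ and $b>\rho^*(a)$. With $\varphi=(1+\sqrt5)/2$,*

$$\rho^*(a)\sim\frac{2\ln\varphi+1/\varphi}{1-a}\quad(a\to1),\qquad \rho^*(a)-a\sim\frac{2a^{3/2}}{\ln(1/a)}\quad(a\to0). \tag{10}$$

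Here $A=ae^{au}$ and $B=be^{bu}$, and the peak for index $\rho$ is at $u_\rho=\rho^{-1}\ln(1/\rho)$. Equation (6) becomes

$$H=\frac1{e^{bu}-1/b}+\frac ab\,e^{(a-b)u}\Big(1+\frac a{1-ae^{au}}\Big). \tag{11}$$

For $u\le0$ in $J$, the first term alone exceeds one. So $H\le1$ requires $u>0$. The inequalities $A<1<B$ then force $a<1$ and $a<b$. This proves universality when $\rho_{\min}\ge1$.

For $u>0$, lowering $a$ or raising $b$ preserves $A<1<B$ and strictly lowers $H$. Therefore

$$\kappa(a,b)\le1\ \Longrightarrow\ \kappa(a',b')<1\quad\text{for } a'\le a,\ b'\ge b,\ (a',b')\ne(a,b). \tag{12}$$

Fix $a<1$. The function $\kappa$ is continuous, and it diverges as $b\downarrow a$ because $B\to1$ throughout $J$. As $b\to\infty$, $H\to0$ at any fixed $u\in(0,u_a)$. By Eq. (12), there is thus exactly one $b=\rho^*(a)$ with $\kappa=1$, and it increases strictly and continuously with $a$.

Equation (12) also shows that if any pair of classes has $\kappa\le1$, so does the pair $(\rho_{\min},\rho_{\max})$. This proves Eq. (9).

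For the limit $a\to1$, put $y=bu>0$ and

$$\beta=\min_{y>0}\Big[y+\frac1{e^y-1}\Big]=2\ln\varphi+\frac1\varphi\approx1.580.$$

The minimum is attained at $e^y=\varphi^2$. Using $1-A\le a(u_a-u)$ in Eq. (11) gives

$$H\ge e^{-y}\Big[1+\frac{a}{bu_a-y}\Big].$$

Hence $H\le1$ requires $bu_a\ge y+a/(e^y-1)\ge a\beta$. It follows that $\rho^*(a)\ge\beta a^2/\ln(1/a)$.

Conversely, take $b=\beta'/(1-a)$ with $\beta'>\beta$, and $y=2\ln\varphi$. As $a\to1$, $H\to e^{-y}[1+1/(\beta'-y)]<1$. These two bounds prove the first part of Eq. (10).

For $a\to0$, define $b$ by $u_a-u_b=\ell/\sqrt a$ with $\ell$ fixed, and put $u=u_b+v/\sqrt a$. Then $b/a\to1$, and uniformly for $0<v<\ell$,

$$\frac{H-1}{\sqrt a}=(1+o(1))\Big(\frac1v+\frac1{\ell-v}\Big)-\ell+o(1).$$

The minimum tends to $4/\ell-\ell$, which changes sign at $\ell=2$. Since $du_\rho/d\rho=-[1+\ln(1/\rho)]/\rho^2$, the second part of Eq. (10) follows.

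The pairs $(2,3)$ and $(1,3)$ considered in Ref. [4] satisfy Eq. (9). The pair $(1/2,3/2)$ does not, because at $\sigma=9/4$,

$$H=\frac{24}{65}+\frac49=\frac{476}{585}<1.$$

For this pair, mixing alone changes $\xi$ to $9/4$ at $x=x_+$. At the indices $(1/2,\rho^*(1/2))$ it changes $\xi$ to $13/6$ at $x=x_*$.

**Common index.** Small indices are not needed if the reference strengths differ. For $a=b=\rho$ we have $B=\theta A$ with $\theta=(s_1/s_2)^\rho>1$, and

$$B(H-1)=(B-A)\Big[\frac{\rho}{(1-A)(B-1)}-1\Big].$$

The maximum of $(1-A)(\theta A-1)$ is $(\theta-1)^2/(4\theta)$, attained at $A=(1+\theta)/(2\theta)$. Hence $\kappa\le1$ exactly when $\theta\ge\theta_*$, and the $13/6$ point is explicit:

$$\theta_*=\big(\sqrt\rho+\sqrt{1+\rho}\,\big)^2,\qquad \frac{x_*}{1-x_*}=\theta_*\,e^{-2\sqrt{1+1/\rho}}. \tag{13}$$

For $\rho=3$ this is a strength ratio $s_1/s_2\approx2.41$, with a fraction $x_*\approx0.58$ of strong fibers.

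In the limit $s_1\to\infty$, Eq. (8) gives $x_+/(1-x_+)=\rho e^{-1-1/\rho}$. This recovers the critical fraction of unbreakable fibers found in Ref. [8].

**All orders occur.**

*For every $m\ge1$ there is a mixture of $k=\lfloor m/2\rfloor+1$ classes, with a common reference strength, for which $\xi=2+1/(2m)$. The same is true with a common index of any prescribed value, and in that case no smaller $k$ suffices.*

We use two classical facts [12].

(a) A nonzero sum of $k$ distinct real exponentials, each multiplied by a linear polynomial, has at most $2k-1$ real zeros, counted with multiplicity.

(b) Let a positive density on an interval have moments of all orders. Gaussian quadrature provides $k$ distinct interior nodes $y_i$ and weights $\omega_i>0$ that reproduce its moments of orders $0,\dots,2k-1$.

The Jacobian of the map from $(\omega_i,y_i)$ to these $2k$ moments is a confluent Vandermonde determinant times $\prod_i\omega_i$, up to sign. It is therefore nonzero.

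First take a common index $\rho$, and put $t=\sigma^\rho$ and $y_i=s_i^{-\rho}$. Then

$$F=t^{1/\rho}\sum_ix_ie^{-y_it},\qquad F'=t^{1/\rho}\sum_ix_i(1-\rho y_it)e^{-y_it}.$$

By (a), $F'$ has at most $2k-1$ zeros. This proves the minimality of $k$.

Choose $x_i\propto\omega_ie^{y_i}$, where $(\omega_i,y_i)$ is the quadrature for the density $y^{1/\rho-1}e^{-y}$ on $y>0$. By (b),

$$\sum_i\omega_ie^{-y_i(t-1)}=\Gamma(1/\rho)\,t^{-1/\rho}+O\big((t-1)^{2k}\big).$$

So $F$ has a stationary point of order $2k-1$ at $t=1$, and no other. This realizes the odd values of $m$.

For $m=2k-2$, observe that the first $2k$ Taylor coefficients of $F$ at $t=1$ are an invertible linear function of the moments. By the inverse function theorem, a small change of nodes and weights gives

$$F\propto1+\varepsilon(t-1)^{2k-1}+O\big((t-1)^{2k}\big),\qquad\varepsilon>0.$$

The curve now rises through a stationary point of order $2k-2$, and it must have a maximum further to the right. These points use up all $2k-1$ zeros. The first point is therefore accessible and the maximum has order one, as required.

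Now take a common reference strength. Fix a small $\rho$, and define the index $\rho(y)$ by $u_{\rho(y)}=u_\rho+y/\sqrt\rho$. Then

$$\frac{d\ln\rho(y)}{dy}=-\frac{\rho(y)}{\sqrt\rho\,[1+\ln(1/\rho(y))]}.$$

As $\rho\to0$, this derivative tends to zero and $\rho(y)/\rho\to1$, uniformly for bounded $y$.

Put $u=u_\rho+v/\sqrt\rho$. By Eq. (2), the curve of the class with index $\rho(y)$, divided by its peak value, is

$$\exp\Big[-\sum_{n\ge2}\frac{\rho(y)^{n-1}}{\rho^{n/2}}\frac{(v-y)^n}{n!}\Big]\longrightarrow e^{-(v-y)^2/2}.$$

The convergence is uniform for bounded real $y$ and bounded complex $v$. It also holds for the derivative in $y$.

Give the class $\rho(y_i)$ a weight proportional to $\omega_ie^{y_i^2/2}$ divided by its peak value. Then $F$ is proportional to a function $G_\rho(v)$ that converges to

$$G_0(v)=e^{-v^2/2}\sum_i\omega_ie^{y_iv}.$$

At the quadrature for the standard normal density, $G_0=1+O(v^{2k})$. By (a), $dG_0/dv$ then has a zero of order exactly $2k-1$ at $v=0$, and no other real zero.

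The map from $(\omega_i,y_i)$ to the first $2k$ Taylor coefficients of $G_\rho$ converges in $C^1$ to the corresponding map for $G_0$. The latter has nonzero Jacobian. For small $\rho$ and small $\varepsilon\ge0$, we can therefore choose nodes and weights near the quadrature such that

$$G_\rho=1+\varepsilon v^{2k-1}+O(v^{2k}).$$

All real stationary points lie between the extreme $y_i$. Hurwitz's theorem, applied in a thin complex neighbourhood of that interval, bounds their total order by $2k-1$. As before, $\varepsilon=0$ gives $m=2k-1$, and $\varepsilon>0$ gives $m=2k-2$.

**Crossover.** The exponents 9/4 and 13/6 require special parameters, but they also control nearby bundles. Let $x_0$ be $x_+$ or $x_*$, with degenerate point $v_0$ of order $m=2$ or $3$. At this point define $g=(F_1'-F_2')/F>0$ and $c=F^{(m+1)}/(m!F)$.

*If $x=x_0+z/\sqrt\Delta$ with $z$ fixed, then as $\Delta\to\infty$,*

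$$\Delta^{2+1/(2m)}d(\Delta)\to\frac{S(v_0)}{\sqrt{2\pi}}\int_{R_z}w\,e^{-w^2/2}\,dy,\qquad w=gz+cy^m. \tag{14}$$

*Here $R_z$ is defined like $R$, for the curve $gzy+cy^{m+1}/(m+1)$.*

Substitute $u=v_0+y\Delta^{-1/(2m)}$ in Eq. (4). Taylor's theorem gives $\sqrt\Delta\,(1-\alpha)\to w$ locally uniformly. Since $F$ increases to the left of this window, the indicator of $R$ converges almost everywhere to that of $R_z$.

In a fixed small neighbourhood of $v_0$, $\sqrt\Delta\,|1-\alpha|$ lies between positive multiples of $|y|^m$, up to additive constants. On $R$ we also have $\alpha e^{1-\alpha}\le e^{-(1-\alpha)^2/2}$. Dominated convergence therefore applies, and the rest of $R$ contributes $O(\Delta^{-5/2})$ to $d$. This proves Eq. (14).

The anomalous power law thus holds in the range $1\ll\Delta\ll|x-x_0|^{-2}$.

**Critical stress.** Finally we consider how $\sigma_c=\max_uF$ varies with $x$ for two classes.

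*The function $\sigma_c(x)$ is linear if $u_1=u_2$ and strictly convex otherwise. If $\kappa<1$, it has a kink at a unique $x_M\in(x_-,x_+)$. For $x_M<x<x_+$ the bundle survives a burst that breaks a finite fraction of its fibers.*

As a maximum of affine functions of $x$, $\sigma_c$ is convex. It is clearly linear when the two peaks coincide. If they differ and $\sigma_c$ were affine on an interval, one point $u$ would maximize $F$ throughout that interval. This contradicts $T(u)=x/(1-x)$.

For $x_-<x<x_+$, let $w_1<w_2$ be the two maxima. The difference between their heights, second minus first, in the curve $F/(1-x)=rF_1+F_2$ has $r$-derivative $F_1(w_2)-F_1(w_1)>0$. This difference is negative at $x_-$ and positive at $x_+$, so it vanishes at exactly one point $x_M$.

The slope of $\sigma_c$ equals $F_1-F_2$ at the maximizer. Since $F_1-F_2$ is strictly increasing on $J$, the slope jumps at $x_M$. For $x_M<x<x_+$ the second peak is the higher one. The uniform convergence of $f_j$ to the load curve then shows that a single burst crosses the dip between the peaks, and that loading continues afterwards.

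With a common reference strength, exact linearity means $\rho_1^{1/\rho_1}=\rho_2^{1/\rho_2}$. An example is the pair $(2,4)$.

For other pairs, let $L(x)$ be the straight line joining the two pure critical stresses, and let $M$ bound $-F_1''$ and $-F_2''$ on $J$. Evaluating $F$ at $xu_1+(1-x)u_2$ and using Taylor's theorem gives

$$0\le L(x)-\sigma_c(x)\le\tfrac12M\,x(1-x)(u_1-u_2)^2. \tag{15}$$

For the pair $(2,3)$ we have $u_1-u_2<0.0197$ and $-F_i''\le\rho_iA_iF_i<1.6$ on $J$. The nearly linear dependence observed in Ref. [4] is therefore strictly convex, and it departs from a straight line by less than $8\times10^{-5}$.

## IV. Conclusion

Neither the load sharing rule nor the smoothness of the threshold distribution fixes the exponents of a mixed Weibull bundle. For two classes, the convex function (6) gives the whole phase diagram, and the only burst exponents are $5/2$, $9/4$ and $13/6$. For any number of classes, universality at all weights is decided by pairs. With a common reference strength it is decided by the smallest and largest indices, through Eq. (9).

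Additional classes produce every exponent $2+1/(2m)$. These exponents refer to the limit $N\to\infty$ taken at fixed burst size. Those other than $5/2$ occur at special parameters, and for two classes Eq. (14) describes how they extend to neighbouring values of $x$.

The largest order attainable with $k$ classes is $2k-1$ when $k=2$ or when the indices are equal. We have not determined whether three or more classes with unequal indices can exceed this value.
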